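\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mult}{\mathrm{mult}}

\title{Spectral determination of irregular K-contact three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A K-contact form is irregular if some orbit of its Reeb field does not close up. We prove that a closed three-manifold, an irregular K-contact form on it, and a compatible Reeb invariant metric are all determined by the spectrum of the sub-Laplacian, among all K-contact Riemannian three-manifolds. The metric is only assumed to be smooth, and any set of eigenvalues of density zero may be discarded. This strengthens a theorem of Bellini, which recovers the two Reeb periods once the order of the fundamental group is known. We also show that, on every closed K-contact Riemannian three-manifold, the spectrum determines the group of frequencies of the Reeb flow.
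\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected three-manifold and let $\alpha$ be a contact form on it, so that $\alpha\wedge d\alpha$ is a volume form. Its Reeb field $R$ spans the kernel of $d\alpha$ and is normalized by $\alpha(R)=1$. We call $(M,\alpha,g)$ a \emph{K-contact Riemannian manifold} if $g$ is a smooth Riemannian metric with
\[
g(R,\cdot\,)=\alpha,\qquad \vol_g=\alpha\wedge d\alpha,\qquad \mathcal L_Rg=0 .
\]
It is \emph{quasi-regular} when every Reeb orbit is periodic, and \emph{irregular} otherwise. Its sub-Laplacian $\Delta$ is the non-negative operator associated with the quadratic form $\int_M|df|_{\ker\alpha}|^2\,\alpha\wedge d\alpha$. The spectrum of $\Delta$ is discrete, and the number of eigenvalues up to $\lambda$ grows like $\lambda^2$.

Bellini \cite{Bel26} has classified the irregular forms. They live on lens spaces $L(p,q)$ and have two periodic orbits, and each pair of minimal periods $\tau_0,\tau_1$ with irrational ratio is realized on $L(p,q)$ by one or two positive forms, up to strict contactomorphism. He also showed that $p\tau_0\tau_1$ and $\tau_0+\tau_1$ can be read from the spectrum of $\Delta$. Each of these forms admits an infinite-dimensional family of metrics. Our aim is to show that the spectrum determines the entire triple $(M,\alpha,g)$.

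Objects attached to a second manifold $(\tilde M,\tilde\alpha,\tilde g)$ carry a tilde. Let $\mult(t)=\dim\ker(\Delta-t)$. We say that $M$ and $\tilde M$ are \emph{almost isospectral} if their spectra agree up to a set of density zero, that is, if
\[
\sum_{t\le\lambda}\big|\mult(t)-\widetilde{\mult}(t)\big|=o(\lambda^2)\qquad\text{as }\lambda\to\infty .
\]
The main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $(M,\alpha,g)$ and $(\tilde M,\tilde\alpha,\tilde g)$ be closed connected K-contact Riemannian three-manifolds, with $\alpha$ irregular. If they are almost isospectral, then there is a diffeomorphism $\varphi:M\to\tilde M$ such that
\[
\varphi^*\tilde\alpha=\alpha,\qquad\varphi^*\tilde g=g .
\]
\end{theorem}

No analyticity, genericity or Diophantine condition is imposed, and $\tilde\alpha$ is not assumed to be irregular. The irregularity of $\tilde\alpha$ comes from our second theorem, which covers quasi-regular forms as well. Define the \emph{frequency group} of $\alpha$ by
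\[
\Gamma=\{k\in\R\,:\,Rf=ikf\text{ for some non-zero }f\in C^\infty(M,\mathbb C)\}.
\]
It has rank two if $\alpha$ is irregular. Otherwise it equals $\frac{2\pi}{\tau}\Z$, where $\tau$ is the least common period of the Reeb orbits.

\begin{theorem}\label{thm:freq}
Almost isospectral closed connected K-contact Riemannian three-manifolds have the same frequency group. In particular, either both are irregular, or both are quasi-regular with the same least common period.
\end{theorem}

The proofs work with individual eigenvalues. In the irregular case the Reeb flow is dense in a two-torus of symmetries. Almost all eigenvalues are then indexed by a weight $(k,m)$ of this torus and an integer $n\geq0$, the Landau level, and they have the form
\[
(2n+1)k+n(n+1)\,\kappa(m/k)+O(1/k),
\]
where $k\in\Gamma$ and $\kappa$ is the transverse curvature. The difficulty is that the spectrum comes without these labels. For $n=0$ the formula is exact and accounts for a proportion $8/\pi^2$ of the spectrum. This is too large to leave room for a second frequency group, which gives Theorem \ref{thm:freq}. We then count lattice points near a hypersurface, and find that a Landau level of $M$ and one of $\tilde M$ can share a positive proportion of their eigenvalues only where the derivatives of their curvature terms match. From this we recover the range of $m/k$ and the function $\kappa$, and these determine the structure.

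Comparable results for the Laplace--Beltrami operator have extra hypotheses. For surfaces of revolution, \cite{BH84} assumes a mirror symmetry and \cite{Zel98} assumes analyticity and non-degeneracy. For toric manifolds, \cite{DGS14,GW15} use the equivariant spectrum, in which the weight of each eigenvalue is part of the data. The idea of reading geometry from the bottom of the spectrum in a large weight is present in \cite{GW15}. In CR geometry, the standard three-dimensional lens spaces of a given prime order are distinguished from one another by the Kohn Laplacian \cite{FKP22}.

\subsection{Application: the Reeb periods and the lens space}
Colin de Verdi\`ere, Hillairet and Tr\'elat conjectured that the periods of the closed Reeb orbits of a contact three-manifold are spectral invariants of its sub-Laplacian \cite{CHT15,CdV23}. To our knowledge, the best previous result for irregular K-contact forms is the expansion \cite[Thm.\,1.4]{Bel26}
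\begin{equation}\label{eq:heat}
\mathrm{Tr}\,e^{-t\Delta}=\frac1{16t^2}\big(p\tau_0\tau_1+2\pi(\tau_0+\tau_1)t+O(t^2)\big).
\end{equation}
It gives the periods when $p$ is known, but not in general: the periods $2\pm\sqrt2$ on $S^3$ and $2\pm\sqrt3$ on $L(2,1)$ produce the same two coefficients. No coefficient of the heat trace detects $q$ (Remark \ref{rmk:heat}). Theorem \ref{thm:main} removes both limitations.

\begin{corollary}
For an irregular K-contact Riemannian three-manifold, the spectrum of the sub-Laplacian determines the oriented lens space, the periods and rotation numbers of the two periodic Reeb orbits, and the contact form up to strict contactomorphism.
\end{corollary}

Theorem \ref{thm:main} is false without irregularity (Remark \ref{rmk:sunada}). All our comparisons take place within the class of K-contact Riemannian manifolds, and we do not prove the conjecture for general contact forms.

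\subsection{Structure of the paper}
Section \ref{sec:torus} puts irregular structures in normal form, and Section \ref{sec:landau} describes their Landau levels. Theorem \ref{thm:freq} is proved in Section \ref{sec:freq}. Section \ref{sec:coinc} contains the lattice point estimate. We apply it in Section \ref{sec:interval} to recover the momentum interval, and in Section \ref{sec:metric} to finish the proof of Theorem \ref{thm:main}.

\section{Torus symmetry of K-contact Riemannian manifolds}\label{sec:torus}

In this section we encode an irregular structure by a lattice, an interval and a function. The material is essentially known, see \cite{Ruk94,Ler03,Bel26}, and \cite{Abr03} for the coordinates. We include proofs in order to fix the normalizations. From now on $(M,\alpha,g)$ is a closed connected K-contact Riemannian three-manifold and $\xi=\ker\alpha$.

\subsection{The weight lattice}
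The diffeomorphisms preserving $\alpha$ and $g$ form a compact Lie group, so the closure of the Reeb flow is a torus $T$. We regard its Lie algebra $\mathfrak t$ as a space of vector fields. Let $\Lambda\subset\mathfrak t^*$ be the weight lattice, so that the characters of $T$ are $\exp X\mapsto e^{iw(X)}$ with $w\in\Lambda$. An effective torus action on a connected manifold has free orbits, hence every character occurs in $C^\infty(M,\mathbb C)$. Since the Reeb flow is dense in $T$, the map
\begin{equation}\label{eq:LG}
\Lambda\to\Gamma,\qquad w\mapsto w(R),
\end{equation}
is a group isomorphism.

For $X,X'\in\mathfrak t$ the function $\alpha(X)$ is $T$-invariant and $d(\alpha(X))=-\iota_Xd\alpha$, so $d\alpha(X,X')=0$. Thus no orbit is open, and $\dim T\le2$. If $\dim T=1$, then $\alpha$ is quasi-regular and $\Gamma=\frac{2\pi}\tau\Z$. If $\dim T=2$, the Reeb orbits in a free $T$-orbit are dense in it, and $\alpha$ is irregular.

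\subsection{Normal form}
Let $\alpha$ be irregular. Complete $R$ to a basis $R,Y$ of $\mathfrak t$. We write elements of $\mathfrak t$ as $zR+\theta Y$, and weights as $w=(k,m)=(w(R),w(Y))$. We always scale $Y$ so that $\Lambda\subset\R^2$ has covolume one.

\begin{prop}\label{prop:normal}
There are two periodic Reeb orbits $\ell_0,\ell_1$, a bounded open interval $P=(x_0,x_1)$, a smooth function $H:P\to(0,\infty)$, and an equivariant identification of $M^\circ=M\setminus(\ell_0\cup\ell_1)$ with $P\times T$, under which
\begin{equation}\label{eq:normal}
\alpha=dz+x\,d\theta,\qquad g=\frac{dx^2}{H(x)}+H(x)\,d\theta^2+\alpha\otimes\alpha .
\end{equation}
Moreover $\vol(M)=4\pi^2|P|$, and for $i=0,1$ there is $\omega_i>0$ such that
\begin{equation}\label{eq:boundary}
\{m-kx_i\,:\,(k,m)\in\Lambda\}=\omega_i\Z,\qquad\lim_{x\to x_i}\frac{H(x)}{|x-x_i|}=2\omega_i .
\end{equation}
In particular, each $x_i$ is the slope $m/k$ of a non-zero vector of $\Lambda$.
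\end{prop}

\begin{proof}
The stabilizer of a point acts faithfully on the tangent space by orientation preserving isometries, and it fixes the vectors tangent to the orbit. Hence two-dimensional orbits are free, while the stabilizer of a point on a one-dimensional orbit is the full rotation group of $\xi$ at that point. By the slice theorem, $M/T$ is a compact connected one-manifold whose boundary points are the one-dimensional orbits.

Set $x=\alpha(Y)$. Since $dx=-\iota_Yd\alpha$ and $d\alpha$ is the area form of $\xi$, we have $|\nabla x|=|Y-xR|$. So the critical set of $x$ is the union of the one-dimensional orbits. It is not empty, hence $M/T$ is an interval, which $x$ maps bijectively onto some $[x_0,x_1]$. Put $\ell_i=x^{-1}(x_i)$ and $H(x)=|\nabla x|^2$.

Let $\gamma$ be a shortest unit speed geodesic from $\ell_0$ to $\ell_1$. For $X\in\mathfrak t$, the function $g(\dot\gamma,X)$ is constant because $X$ is Killing, and it vanishes initially. Thus $\dot\gamma=\nabla x/|\nabla x|$ away from the endpoints. The map $(x(\gamma(r)),t)\mapsto t\cdot\gamma(r)$ identifies $P\times T$ with $M^\circ$. In these coordinates $\partial_z=R$, $\partial_\theta=Y$, and $\partial_x$ is orthogonal to both, with squared norm $1/H$. This proves \eqref{eq:normal}. The volume formula follows, since $T$ has area $4\pi^2$ for $dz\,d\theta$.

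The field $Z_i=Y-x_iR$ generates the stabilizer of the points of $\ell_i$. Let $2\pi/\omega_i$ be its period. The values of the weights on $Z_i$ then form the group $\omega_i\Z$. As $\Lambda$ has rank two, some non-zero weight vanishes on $Z_i$.

Finally, $Z_0$ rotates $\xi|_{\ell_0}$ with angular speed $\omega_0$, so $|Z_0(\gamma(r))|=\omega_0r+O(r^2)$. Along $\gamma$ we have $|Z_0|^2=H+(x-x_0)^2$ and $x-x_0=O(r^2)$. Therefore $dx/dr=\sqrt H\sim\omega_0r$ and $x-x_0\sim\omega_0r^2/2$. This gives the limit at $x_0$, and the same argument applies at $x_1$.
\end{proof}

We call $P$ the \emph{momentum interval}. The \emph{transverse curvature} is $\kappa=-H''/2$, the Gaussian curvature of $dx^2/H+H\,d\theta^2$. Primes on functions of one variable denote derivatives.

\begin{lemma}\label{lem:unique}
Suppose that two irregular structures satisfy $\Lambda=\tilde\Lambda$ in $\R^2$, $P=\tilde P$ and $\kappa'=\tilde\kappa'$. Then there is a diffeomorphism $\varphi:M\to\tilde M$ with $\varphi^*\tilde\alpha=\alpha$ and $\varphi^*\tilde g=g$.
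\end{lemma}

\begin{proof}
The difference $H-\tilde H$ is a polynomial of degree at most two. By \eqref{eq:boundary} it has a double zero at both endpoints, so it vanishes. Now \eqref{eq:normal} gives an isometry $M^\circ\to\tilde M^\circ$ which matches the contact forms. Removing two embedded circles from a three-manifold does not change the distances between the remaining points. Hence the isometry extends to a distance preserving bijection $M\to\tilde M$. The extension is smooth by the Myers--Steenrod theorem, and it matches the contact forms by continuity.
\end{proof}

\section{Landau levels}\label{sec:landau}

In this section we locate all eigenvalues of an irregular structure, apart from an arbitrarily small proportion. The operator $\Delta$ is hypoelliptic and obeys the following Weyl law.

\begin{theorem}[\cite{CHT18}]\label{thm:weyl}
As $\lambda\to\infty$, one has $\sum_{t\le\lambda}\mult(t)\sim\frac1{32}\vol(M)\lambda^2$.
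\end{theorem}

In particular, almost isospectral manifolds have equal volumes.

For the rest of the section $\alpha$ is irregular. Given $w=(k,m)\in\Lambda\setminus\{0\}$ and an interval $J$, we write
\[
k(w)=k,\qquad x(w)=m/k,\qquad\Lambda(J)=\{w\in\Lambda\,:\,k(w)>0,\ x(w)\in J\}.
\]
The space $L^2(M)$ is the orthogonal sum of the $\Delta$-invariant subspaces $L^2_w$, $w\in\Lambda$, consisting of the functions $\phi(x)e^{i(kz+m\theta)}$. The fields $\sqrt H\,\partial_x$ and $(\partial_\theta-x\partial_z)/\sqrt H$ form an orthonormal frame of $\xi$. Hence, on $M^\circ$, the sub-Laplacian acts on $\phi$ by
\[
\Delta_w=-\partial_xH\partial_x+\frac{(m-kx)^2}{H}.
\]
Let $E_0(w)\le E_1(w)\le\dots$ be the eigenvalues of $\Delta$ on $L^2_w$. Complex conjugation shows that $E_n(-w)=E_n(w)$.

\subsection{The lowest level}

\begin{lemma}\label{lem:ground}
For every $w\in\Lambda(P)$, the number $k(w)$ is an eigenvalue of $\Delta$ on $L^2_w$.
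\end{lemma}

\begin{proof}
Let $y=x(w)$ and
\begin{equation}\label{eq:phi0}
\phi_0(x)=\exp\Big(-k\int_y^x\frac{t-y}{H(t)}\,dt\Big).
\end{equation}
Then $\Delta_w\phi_0=k\phi_0$, and by \eqref{eq:boundary} $\phi_0$ tends to zero at both ends of $P$. So $u=\phi_0e^{i(kz+m\theta)}$ extends continuously by zero to $\ell_0\cup\ell_1$, and it solves $\Delta u=ku$ on $M^\circ$.

Let $\chi_\ve$ equal $1$ near $\ell_0\cup\ell_1$, be supported within distance $\ve$ of this set, and have $j$-th derivatives $O(\ve^{-j})$. For $f\in C^\infty(M)$,
\[
\int_Mu\,(\Delta-k)f=\int_Mu\,(\Delta-k)(\chi_\ve f).
\]
The last integrand is $o(\ve^{-2})$ and is supported in a set of volume $O(\ve^2)$. Hence $\Delta u=ku$ on $M$ in the sense of distributions, and $u$ is smooth by hypoellipticity.
\end{proof}

\subsection{The higher levels}
The first two terms of the next expansion are the classical Landau levels of a surface of constant curvature, see for instance \cite{FV00,Cha20}.

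\begin{prop}\label{prop:expansion}
For each $n\ge0$ there is $W_n\in C^\infty(P)$ such that, for every compact interval $J\subset P$,
\[
E_n(w)=(2n+1)k+n(n+1)\kappa(x(w))+\frac{W_n(x(w))}{k}+O(k^{-3/2})
\]
uniformly for $w\in\Lambda(J)$, as $k=k(w)\to\infty$.
\end{prop}

\begin{proof}
Put $y=x(w)$ and $h=k^{-1/2}$, and define $s$ by $x=y+h\sqrt{H(y)}\,s$. All estimates below are uniform in $y\in J$. We have
\[
\Delta_w=k\Big(-\partial_sa\,\partial_s+\frac{s^2}a\Big),\qquad a=\frac{H(x)}{H(y)}=1+\sum_{j=1}^4a_j(y)(hs)^j+O(|hs|^5),
\]
where the $a_j$ are smooth and $a_2=-\kappa$.

We start with a lower bound. Fix $B>0$. On $|s|\le B$ the function $a$ tends to $1$ uniformly. On $|s|>B$ we have $s^2/a\ge cB^2$, with $c>0$ independent of $B$, because $H$ is bounded. By the min-max principle,
\[
E_n(w)/k\ge\min\{(1-o(1))\nu_n(B),\,cB^2\},
\]
where $\nu_0(B)\le\nu_1(B)\le\dots$ are the Neumann eigenvalues of $-\partial_s^2+s^2$ on $[-B,B]$. Since $\nu_n(B)\to2n+1$ as $B\to\infty$, we obtain
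\begin{equation}\label{eq:lower}
E_n(w)\ge(2n+1-o(1))k .
\end{equation}

Next we build quasimodes. With $\phi_0$ as in \eqref{eq:phi0},
\[
\Delta_w(\phi_0\psi)=k\phi_0\,(1+D)\psi,\qquad D=-\partial_sa\,\partial_s+2s\partial_s .
\]
The Taylor coefficients of $D$ in $h$ are $D_0=-\partial_s^2+2s\partial_s$ and $D_j=-a_j\partial_ss^j\partial_s$. They preserve $\R[s]$, and the Hermite polynomials $p_j$ form a basis of this space with $D_0p_j=2jp_j$. Set $\psi_0=p_n$. For $i=1,\dots,4$, the equation
\[
(D_0-2n)\psi_i=\sum_{j=1}^i(e_j-D_j)\psi_{i-j}
\]
determines uniquely a number $e_i$ and a polynomial $\psi_i$ without $p_n$-component. Both depend polynomially on $a_1,\dots,a_4$. By induction, $\psi_i$ has the parity of $n+i$ and $e_1=e_3=0$. The operator $D_1$ lowers degrees, so $\deg\psi_1<n$, and $e_2$ is the $p_n$-component of $D_2p_n$. Since $D_2s^n=-a_2n(n+1)s^n$, we get $e_2=n(n+1)\kappa(y)$. We define $W_n(y)=e_4$.

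Let $\psi=\sum_{i=0}^4h^i\psi_i$, and let $\chi\in C_c^\infty(P)$ equal $1$ near $J$. On the support of $\chi$ we have
\[
(D-2n-e_2h^2-e_4h^4)\psi=O\big(h^5(1+|s|)^C\big),\qquad\phi_0\le e^{-cs^2}.
\]
Moreover $\phi_0\psi\to e^{-s^2/2}p_n$ locally uniformly in $s$, and the terms involving derivatives of $\chi$ are exponentially small in $k$. Hence $\phi=\chi\phi_0\psi$ satisfies
\[
\big\|\big(\Delta_w-k(2n+1+e_2h^2+e_4h^4)\big)\phi\big\|\le Ck^{-3/2}\|\phi\| .
\]
By the spectral theorem, some eigenvalue on $L^2_w$ has the required expansion. Doing this for the levels $0,\dots,n$ produces $n+1$ distinct eigenvalues. By \eqref{eq:lower} they are smaller than $E_{n+1}(w)$ for large $k$, so they are $E_0(w),\dots,E_n(w)$.
\end{proof}

As observed in \cite{CdV23}, the Landau levels exhaust the Weyl law. We use this in the following form. Set
\[
\Sigma(L,J)=\{E_n(w)\,:\,0\le n\le L,\ w\in\Lambda(J)\}\subset\R .
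\]

\begin{lemma}\label{lem:exhaust}
Let $\tilde M$ be almost isospectral to $M$, and let $\ve>0$. There are $L$ and a compact interval $J\subset P$ such that, for all large $\lambda$, at most $\ve\lambda^2$ eigenvalues of $\tilde\Delta$, counted with multiplicity, lie in $[0,\lambda]\setminus\Sigma(L,J)$.
\end{lemma}

\begin{proof}
The number of $w\in\Lambda(J)$ with $k(w)\le t$ is asymptotic to $|J|t^2/2$. Counting both $w$ and $-w$, Proposition \ref{prop:expansion} gives at least
\[
\Big(|J|\sum_{n=0}^L\frac1{(2n+1)^2}-o(1)\Big)\lambda^2
\]
eigenvalues of $\Delta$ in $[0,\lambda]\cap\Sigma(L,J)$. By Theorem \ref{thm:weyl}, the total number in $[0,\lambda]$ is asymptotic to $\frac{\pi^2}8|P|\lambda^2$. Since $\sum_{n\ge0}(2n+1)^{-2}=\pi^2/8$, the statement holds for $\Delta$, with $\ve/2$ in place of $\ve$, when $L$ and $J$ are large enough. Passing to $\tilde\Delta$ changes the count by $o(\lambda^2)$.
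\end{proof}

\section{Recovering the frequency group}\label{sec:freq}

In this section $\alpha$ may be of either type. The proof of Theorem \ref{thm:freq} rests on the following count.

\begin{lemma}\label{lem:majority}
There is a function $\nu:\Gamma\cap(0,\infty)\to[0,\infty)$ with $\nu\le\mult$ such that, for every subgroup $\Gamma_1\subset\Gamma$ of index $d\in\{1,2,\dots,\infty\}$,
\[
\sum_{k\in\Gamma_1,\ 0<k\le\lambda}\nu(k)=\Big(\frac{\vol(M)}{4\pi^2d}+o(1)\Big)\lambda^2 .
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be irregular. Set $\nu(k)=2$ if $k=k(w)$ for some $w\in\Lambda(P)$, and $\nu(k)=0$ otherwise. Then $\nu\le\mult$, by Lemma \ref{lem:ground} and complex conjugation. Under \eqref{eq:LG}, the group $\Gamma_1$ corresponds to a lattice of covolume $d$ if $d<\infty$, and to a subgroup of rank at most one if $d=\infty$. We are counting its points twice in a triangle of area $|P|\lambda^2/2$. The claim follows from $\vol(M)=4\pi^2|P|$.

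Let $\alpha$ be quasi-regular. Then $M/T$ is a closed orbifold Riemann surface with area form $d\alpha$ and area $\vol(M)/\tau$. For $k\in\Gamma$, the solutions of $Rf=ikf$ are the sections of a Hermitian orbifold line bundle $F_k$. Differentiation along $\xi$ is a unitary connection $\nabla$ on $F_k$ with curvature $-ik\,d\alpha$. So $F_k$ is holomorphic, of orbifold degree $k\,\vol(M)/(2\pi\tau)$. On its sections $\Delta=\nabla^*\nabla=2\bar\partial^*\bar\partial+k$, by the Bochner--Kodaira identity.

The orbifold Riemann--Roch theorem \cite{Kaw79} states that
\[
\dim H^0(F_k)-\dim H^1(F_k)=\deg F_k+1-\mathrm{genus}(M/T)-\sum_jb_j,
\]
with one number $b_j\in[0,1)$ for each cone point. Hence $\dim H^0(F_k)\ge\deg F_k-C$, with $C$ independent of $k$. Counting also the complex conjugates, we may take
\[
\nu(k)=\max\Big\{0,\ \frac{k\,\vol(M)}{\pi\tau}-2C\Big\}.
\]
Summing over $\Gamma_1=\frac{2\pi d}\tau\Z$ gives the claim for $d<\infty$. For $d=\infty$ the sum is empty.
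\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freq}]
The two manifolds have the same volume. Put $A=\vol(M)/4\pi^2$, and suppose that $\Gamma\not\subset\tilde\Gamma$. Then $\Gamma\cap\tilde\Gamma$ has index at least two in $\Gamma$. By Lemma \ref{lem:majority}, the operator $\Delta$ has at least $(A/2-o(1))\lambda^2$ eigenvalues in $[0,\lambda]\setminus\tilde\Gamma$. By the same lemma $\tilde\Delta$, and therefore also $\Delta$, has at least $(A-o(1))\lambda^2$ eigenvalues in $[0,\lambda]\cap\tilde\Gamma$. Theorem \ref{thm:weyl} now gives
\[
\frac32A\le\frac{\pi^2}8A,
\]
which is false because $\pi^2<12$. Thus $\Gamma\subset\tilde\Gamma$, and equality holds by symmetry.
\end{proof}

\begin{remark}\label{rmk:same}
Under the hypotheses of Theorem \ref{thm:main}, it follows that $\tilde\alpha$ is irregular. The maps \eqref{eq:LG} give an isomorphism $\Lambda\to\tilde\Lambda$, hence a linear isomorphism $\mathfrak t\to\tilde{\mathfrak t}$ sending $R$ to $\tilde R$. We take $\tilde Y$ to be the image of $Y$. With this choice
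\[
\Lambda=\tilde\Lambda\subset\R^2,\qquad|P|=|\tilde P| .
\]
\end{remark}

\section{Coincidences between Landau levels}\label{sec:coinc}

In this section we bound the number of eigenvalues that two Landau levels can share. The argument is arithmetic, and $\Lambda\subset\R^2$ may be any lattice of covolume one on which the coordinate $k$ is injective. We use two standard counting facts.
\begin{itemize}
\item[(C1)] A convex set of area $A$ and perimeter $\rho$ contains $A+O(\rho+1)$ points of $\Lambda$.
\item[(C2)] Fix $a>0$. A rectangle with side $a$ along the $k$-axis and side $b$ along the $m$-axis contains $(1+o(1))ab$ points of $\Lambda$ as $b\to\infty$, uniformly in its position.
\end{itemize}
The second fact is Weyl's equidistribution theorem for the flow in the $m$-direction on $\R^2/\Lambda$, which has no closed orbits.

We work along a special sequence of scales. Minkowski's theorem, applied to the boxes $|k|\le\ve$, $|m|\le1/\ve$, gives vectors $v=(\delta,\mu)\in\Lambda$ with $\delta>0$ arbitrarily small and $|\mu|\le1/\delta$. Fix a sequence of them with $\delta\to0$, and let $\mathcal N$ be the sequence of the numbers $N=\delta^{-5/2}$. Thus each $N\in\mathcal N$ comes with a vector
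\begin{equation}\label{eq:v}
v=(\delta,\mu)\in\Lambda,\qquad\delta=N^{-2/5},\qquad|\mu|\le N^{2/5}.
\end{equation}
\emph{From now on, $N$ tends to infinity in $\mathcal N$.}

\begin{defi}
A \emph{branch} over a bounded open interval $P$ is a function on $\Lambda(P)$ of the form
\[
f(w)=k(w)+V(x(w))+\frac{W(x(w))}{k(w)},\qquad V,W\in C^\infty(P).
\]
Fix branches $f,\tilde f$ over $P,\tilde P$ and a constant $C_0$. A \emph{coincidence} is a pair $(w,\tilde w)\in\Lambda(P)\times\Lambda(\tilde P)$ with
\[
|f(w)-\tilde f(\tilde w)|\le C_0\,k(w)^{-3/2}.
\]
The \emph{critical set} of $f,\tilde f$ is
\[
\mathcal C=\{(x,\tilde x)\in P\times\tilde P\,:\,V'(x)=\tilde V'(\tilde x),\ \ xV'(x)=\tilde x\tilde V'(\tilde x)\}.
\]
\end{defi}

\begin{remark}\label{rmk:branch}
Let $f_n$ be the branch with $V=n(n+1)\kappa$ and $W=(2n+1)W_n$. Proposition \ref{prop:expansion} says that
\[
E_n(w)=f_n\big((2n+1)w\big)+O(k(w)^{-3/2}).
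\]
So, for slopes in fixed compact intervals and a suitable $C_0$, an equality $E_n(w)=\tilde E_j(\tilde w)$ makes $((2n+1)w,(2j+1)\tilde w)$ a coincidence of $f_n$ and $\tilde f_j$.
\end{remark}

\begin{theorem}\label{thm:coinc}
Let $D\subset(P\times\tilde P)\setminus\mathcal C$ be compact and let $K>1$. The number of coincidences with
\begin{equation}\label{eq:range}
(x(w),x(\tilde w))\in D,\qquad N\le k(w)\le KN
\end{equation}
is $o(N^2)$.
\end{theorem}

We first rewrite the problem, and then prove three lemmas from which the theorem follows. Until the end of the section, all coincidences are assumed to satisfy \eqref{eq:range}.

\subsection{Rescaling}
Given a coincidence, write
\[
u=(u_1,u_2)=\tilde w-w\in\Lambda,\qquad y=(y_1,y_2)=w/N,\qquad s=u_2/N .
\]
Then $u_1=O(1)$ and $u_2=O(N)$. We call $(y,s)\in\R^3$ the \emph{position} of the coincidence. On $\{y_1>0\}$ define the functions $x=y_2/y_1$ and $\tilde x=(y_2+s)/y_1$, so that $(y_1,x,\tilde x)$ are smooth coordinates. Where $x\in P$ and $\tilde x\in\tilde P$, set
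\[
G(y,s)=V(x)-\tilde V(\tilde x),\qquad G_1(y,s)=\frac{\tilde x\tilde V'(\tilde x)G(y,s)+W(x)-\tilde W(\tilde x)}{y_1}.
\]
At the position of a coincidence we have $x(w)=x$ and $x(\tilde w)=\tilde x-\tilde xu_1/(Ny_1)+O(N^{-2})$. Inserting this in the definition gives first $u_1=G+O(1/N)$, and then
\begin{equation}\label{eq:G}
u_1=G(y,s)+N^{-1}G_1(y,s)+O(N^{-3/2}).
\end{equation}
The gradient of $G$ in $y$, at fixed $s$, is
\[
\nabla_yG=y_1^{-1}\big(\tilde x\tilde V'(\tilde x)-xV'(x),\ V'(x)-\tilde V'(\tilde x)\big).
\]
It vanishes exactly when $(x,\tilde x)\in\mathcal C$. Hence, for large $N$, all positions lie in a fixed compact subset $\Omega_0$ of the open set $\Omega=\{\nabla_yG\ne0\}$. For $A\subset\R^3$ define
\[
\mathsf d(A)=\limsup_N\,N^{-2}\,\#\{\text{coincidences with position in }A\}.
\]
This set function is monotone and finitely subadditive. We have to show that $\mathsf d(\Omega_0)=0$. For $e\in\R^2$, we denote by $\partial_e$ the derivative in $y$ along the constant vector $e$, at fixed $s$.

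\subsection{A volume bound}

\begin{lemma}\label{lem:volume}
There is $C$ such that $\mathsf d(Q)\le Cr^3$ for every open coordinate cube $Q$ of sufficiently small side $r$ which meets $\Omega_0$.
\end{lemma}

\begin{proof}
Fix a basis of $\Lambda$. By compactness there is $c>0$ such that, on each such cube, one of the two basis vectors $e$ satisfies $|\partial_eG|\ge c$. For large $N$, equation \eqref{eq:G} confines $u_1$ to an interval of length $O(r)$, while $u_2$ lies in an interval of length $rN$. By (C2) there are $O(r^2N)$ choices of $u$.

Fix $u$. If $w$ and $w+je$ both give positions in $Q$, with $j$ a non-zero integer, then the corresponding values of $G+N^{-1}G_1$ differ by at least $c/(2N)$. So \eqref{eq:G} has at most one solution $w$ on each lattice line parallel to $e$. Only $O(rN)$ of these lines meet a square of side $rN$. The total is $O(r^3N^2)$, with a constant independent of $Q$.
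\end{proof}

\subsection{Non-degenerate positions}
Call a point of $\Omega$ \emph{degenerate} if the quartic form
\[
\Theta(e)=3(\partial_e^2G)^2-\partial_eG\;\partial_e^3G
\]
vanishes there for all $e\in\R^2$. The next proof uses divided differences, a classical device for counting integer points on or near a curve \cite{SD74,HS95}.

\begin{lemma}\label{lem:nondeg}
Every non-degenerate point of $\Omega$ has a neighborhood $A$ with $\mathsf d(A)=0$.
\end{lemma}

\begin{proof}
At the given point, $e\mapsto\Theta(e)\,\partial_eG$ is a non-zero homogeneous polynomial. So it is non-zero at some primitive vector $e\in\Lambda$. Complete $e$ to a basis $e,\hat e$ of $\Lambda$, and write $y=te+\hat t\hat e$. By the implicit function theorem, near the given point and for small $\ve$, the equation $c=G+\ve G_1$ is equivalent to
\[
t=\Psi(c,\hat t,s,\ve),
\]
with $\Psi$ smooth. At the base point, the formula for the third derivative of an inverse function gives $\partial_c^3\Psi=\Theta(e)/(\partial_eG)^5\neq0$. We take the domain of $\Psi$ to be a small ball, on which the derivatives of $\Psi$ up to order three are bounded and $\partial_c^3\Psi$ is bounded away from zero.

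Write $w=ae+\hat a\hat e$ with $a,\hat a\in\Z$. If $A$ is small enough and $N$ is large, then by \eqref{eq:G} every coincidence with position in $A$ satisfies
\begin{equation}\label{eq:a}
a=N\,\Psi\Big(u_1,\frac{\hat a}N,\frac{u_2}N,\frac1N\Big)+O(N^{-1/2}).
\end{equation}
In particular, it is determined by $\hat a$ and $u$.

Fix an integer $B\geq4$. With $v$ as in \eqref{eq:v}, partition $\Lambda$ into blocks $\{u^0+jv\,:\,0\le j<B\}$. We claim that, for large $N$, at most three coincidences with position in $A$ have a given $\hat a$ and have $u$ in a given block.

Suppose there are four, with indices $j_1<\dots<j_4$, and let $a_1,\dots,a_4$ be the corresponding values of $a$. The function
\[
F(j)=N\,\Psi\Big(u_1^0+j\delta,\frac{\hat a}N,\frac{u_2^0+j\mu}N,\frac1N\Big)
\]
is defined on $[j_1,j_4]$, because the domain of $\Psi$ is convex. Since $N\delta^3=N^{-1/5}$ and $|\mu|/(N\delta)\le N^{-1/5}$, we have
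\[
F'''=N^{-1/5}\big(\partial_c^3\Psi+O(N^{-1/5})\big).
\]
By \eqref{eq:a} and the mean value theorem for divided differences, there is $j_*\in[j_1,j_4]$ with
\[
\sum_{i=1}^4\frac{a_i}{\prod_{l\ne i}(j_i-j_l)}=\frac{F'''(j_*)}6+O(N^{-1/2}).
\]
The right-hand side is non-zero for large $N$ and tends to zero. The left-hand side is a rational number with denominator at most $B^6$. This contradiction proves the claim.

There are $O(N)$ possible values of $\hat a$, and $u$ lies in a rectangle $|u_1|\le C$, $|u_2|\le CN$. By \eqref{eq:v}, for large $N$, every block meeting this rectangle is contained in the rectangle of twice the size. By (C2) there are $O(N/B)$ such blocks. Hence $\mathsf d(A)\le C_1/B$, with $C_1$ independent of $B$, and we let $B\to\infty$.
\end{proof}

\subsection{Degenerate positions}

\begin{lemma}\label{lem:null}
The degenerate points form a closed subset of $\Omega$ of Lebesgue measure zero.
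\end{lemma}

\begin{proof}
Closedness is clear. At every point of $\Omega$, at least one of $V'(x)$ and $\tilde V'(\tilde x)$ is non-zero. Suppose $\tilde V'(\tilde x)\ne0$, and put $\zeta=\tilde x-x$ and $\beta_j=\tilde V^{(j)}(\tilde x)$. We evaluate the form $\Theta$ of the point $(y,s)$ at the vector $e=y$. From
\[
G(y+ty,s)=V(x)-\tilde V\Big(x+\frac\zeta{1+t}\Big)
\]
we obtain
\[
\partial_eG=\beta_1\zeta,\qquad\partial_e^2G=-\beta_2\zeta^2-2\beta_1\zeta,\qquad\partial_e^3G=\beta_3\zeta^3+6\beta_2\zeta^2+6\beta_1\zeta .
\]
Therefore
\[
\Theta(e)=\zeta^2\big((3\beta_2^2-\beta_1\beta_3)\zeta^2+6\beta_1\beta_2\zeta+6\beta_1^2\big).
\]
Since $\beta_1\neq0$, this is a non-zero polynomial in $\zeta$. So for fixed $y_1$ and $\tilde x$, at most three values of $x$ give a degenerate point, and Fubini's theorem applies.

Where $V'(x)\ne0$ we take $e=(y_1,y_2+s)$. Then $G(y+te,s)=V(\tilde x-\zeta/(1+t))-\tilde V(\tilde x)$, and the same computation applies with the roles of $x$ and $\tilde x$ exchanged.
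\end{proof}

\subsection{Proof of Theorem \ref{thm:coinc}}
Let $\ve>0$. By Lemma \ref{lem:null}, the degenerate points of $\Omega_0$ can be covered by finitely many small open cubes of total volume less than $\ve$. The part of $\Omega_0$ outside these cubes is compact, so it is covered by finitely many of the neighborhoods of Lemma \ref{lem:nondeg}. Lemma \ref{lem:volume} then gives $\mathsf d(\Omega_0)\le C\ve$. Hence $\mathsf d(\Omega_0)=0$.\qed

\section{Recovering the momentum interval}\label{sec:interval}

In this section $M$ and $\tilde M$ are as in Theorem \ref{thm:main}, normalized as in Remark \ref{rmk:same}.

\begin{prop}\label{prop:interval}
The momentum intervals $P$ and $\tilde P$ coincide.
\end{prop}

If they did not, part of the lowest level of $\tilde M$ would have to be supplied by higher levels of $M$. Theorem \ref{thm:coinc} excludes this where $\kappa'\neq0$. The set where $\kappa'=0$ may have positive measure, and we treat it by comparing many scales. For that we need a Diophantine inequality, which comes from the equality of the volumes.

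\subsection{Reduction to a quadratic irrational}

\begin{lemma}\label{lem:quadratic}
If $P\ne\tilde P$, then there is $c>0$ such that
\begin{equation}\label{eq:dioph}
|k(u)|\ge c/|u|\qquad\text{for all }u\in\Lambda\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a positively oriented basis $e_1,e_2$ of $\Lambda$ such that $x(e_1)$ is not an endpoint of $P$ or $\tilde P$. The number $\vartheta=k(e_2)/k(e_1)$ is irrational. For integers $a$ and $b\ne0$,
\[
x(ae_1+be_2)=x(e_1)+\frac1{k(e_1)^2\,(\vartheta+a/b)}.
\]
By Proposition \ref{prop:normal}, the endpoints $x_i,\tilde x_i$ are of this form. Let $r_i,\tilde r_i\in\mathbb Q$ be the corresponding values of $a/b$. The equality $|P|=|\tilde P|$ says that $\vartheta$ is a zero of
\[
\rho(t)=\frac1{t+r_1}-\frac1{t+r_0}-\frac1{t+\tilde r_1}+\frac1{t+\tilde r_0}.
\]
We have $r_1\ne r_0$, and $r_1\ne\tilde r_1$ because $P\ne\tilde P$. So $\rho$ has a pole at $-r_1$ and is not identically zero. Moreover $\rho(t)=O(t^{-2})$ at infinity. Multiplying by the four denominators, we obtain a non-zero rational polynomial of degree at most two which vanishes at $\vartheta$. Thus $\vartheta$ is a quadratic irrational, and \eqref{eq:dioph} is Liouville's inequality.
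\end{proof}

\subsection{Coincidences with the lowest level}

\begin{lemma}\label{lem:flat}
Assume \eqref{eq:dioph}. Let $f$ be a branch over $P$, let $\tilde f(\tilde w)=k(\tilde w)$, and let $J\subset P$ and $\tilde J\subset\tilde P$ be disjoint compact intervals. Denote by $X(N,K)$ the set of $w\in\Lambda(J)$ with $N\le k(w)\le KN$ which form a coincidence with some $\tilde w\in\Lambda(\tilde J)$. Then
\[
\limsup_N\sum_{w\in X(N,K)}k(w)^{-2}\le C_*,
\]
where $C_*$ depends only on $J$ and $\tilde J$, and in particular not on $K$.
\end{lemma}

\begin{proof}
For $w\in X(N,K)$ choose such a $\tilde w$, and write $k=k(w)$ and $u=\tilde w-w$. Then $u_1=O(1)$ and $u_2=k\,(x(\tilde w)-x(w))+O(1)$. As the intervals are disjoint, for large $N$ we have
\begin{equation}\label{eq:u2}
c_1k\le|u_2|\le c_2k,
\end{equation}
with $c_1,c_2>0$ depending only on $J$ and $\tilde J$. The implied constants below may depend on $K$.

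Let $Z=\{x\in J\,:\,V'(x)=0\}$. Divide $J$ into equal intervals $I$ of length comparable to $N^{-2/3}$. By (C1), for $N\le b\le b'=O(N)$,
\begin{equation}\label{eq:wedge}
\#\{w\in\Lambda(I)\,:\,b\le k(w)\le b'\}=\tfrac12|I|(b'^2-b^2)+O(N).
\end{equation}
Summed over all $I$, the error terms amount to $O(N^{5/3})$.

Consider first the intervals $I$ which do not meet $Z$, and fix $\eta>0$. By Theorem \ref{thm:coinc}, only $o(N^2)$ points of $X(N,K)$ have $\mathrm{dist}(x(w),Z)\ge\eta$. For large $N$, the other points have their slopes in intervals $I$ contained in the set $\{0<\mathrm{dist}(\cdot,Z)<2\eta\}$. The measure of this set tends to zero with $\eta$. By \eqref{eq:wedge}, the intervals which do not meet $Z$ therefore carry $o(N^2)$ points of $X(N,K)$.

Now let $I$ contain a point $x_I\in Z$. On $I$ we have $V=V(x_I)+O(N^{-4/3})$ and $W=W(x_I)+O(N^{-2/3})$. So for $w\in X(N,K)\cap\Lambda(I)$,
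\begin{equation}\label{eq:flat}
u_1=V(x_I)+\frac{W(x_I)}k+O(N^{-4/3}).
\end{equation}
All the vectors $u$ have length $O(N)$. By \eqref{eq:dioph}, distinct ones have first coordinates at distance at least $c_3/N$, for some $c_3>0$. We distinguish two cases.

Suppose $|W(x_I)|\ge N^{-1/6}$. By \eqref{eq:flat} we have $u_1=V(x_I)+O(1/N)$, so only $O(1)$ vectors $u$ occur. Each of them confines $1/k$ to an interval of length $O(N^{-7/6})$, and hence $k$ to an interval of length $O(N^{5/6})$. By \eqref{eq:wedge}, all such $I$ together carry $O(N^{11/6})$ points of $X(N,K)$.

Suppose $|W(x_I)|<N^{-1/6}$. Then $u_1=V(x_I)+O(N^{-7/6})$, so for large $N$ at most one vector $u$ occurs. By \eqref{eq:u2}, $k$ lies in an interval $[b,(c_2/c_1)b]$ with $N\le b\le KN$. By \eqref{eq:wedge}, the contribution of $I$ to the sum is at most
\[
\tfrac12(c_2/c_1)^2|I|+O(1/N).
\]

The points outside this last case are $o(N^2)$ in number, so they contribute $o(1)$. The lemma follows with $C_*=\frac12(c_2/c_1)^2|J|$.
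\end{proof}

\subsection{Proof of Proposition \ref{prop:interval}}
Suppose $P\ne\tilde P$, so that \eqref{eq:dioph} holds. As the two intervals have the same length, $\tilde P\setminus P$ contains a compact interval $\tilde J$ of positive length. Take $L$ and $J$ from Lemma \ref{lem:exhaust}, with $\ve=|\tilde J|/4$. For $K>1$ let
\[
S_N=\{\tilde w\in\Lambda(\tilde J)\,:\,2N\le k(\tilde w)\le2KN\}.
\]
By convergence of Riemann sums,
\begin{equation}\label{eq:log}
\lim_N\sum_{\tilde w\in S_N}k(\tilde w)^{-2}=|\tilde J|\log K .
\end{equation}
The numbers $k(\tilde w)$ are distinct, and by Lemma \ref{lem:ground} they are eigenvalues of $\tilde\Delta$. By Lemma \ref{lem:exhaust} and partial summation, those outside $\Sigma(L,J)$ contribute at most $\ve(1+2\log K)$ to the sum in \eqref{eq:log}.

Each of the others equals $E_n(w)$ for some $n\le L$ and $w\in\Lambda(J)$, and different $\tilde w$ give different pairs $(n,w)$. We have $k((2n+1)w)=k(\tilde w)+O(1)$. By Remark \ref{rmk:branch}, the vector $(2n+1)w$ belongs to the set $X(N,3K)$ of Lemma \ref{lem:flat} for the branch $f_n$. So these terms contribute at most $(L+1)C_*+o(1)$. Altogether,
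\[
|\tilde J|\log K\le\tfrac14|\tilde J|(1+2\log K)+(L+1)C_* .
\]
Since $L$ and $C_*$ do not depend on $K$, this fails for large $K$.\qed

\section{Recovering the metric}\label{sec:metric}

In this section we compare the level $n=1$ of each manifold with the spectrum of the other, which completes the proof of the main theorem. We then justify the two claims on sharpness made in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rmk:same} and Proposition \ref{prop:interval} we have $\Lambda=\tilde\Lambda$ and $P=\tilde P$. By Lemma \ref{lem:unique}, it remains to show that $\kappa'=\tilde\kappa'$.

Let $I\subset\{\kappa'\ne0\}$ be a compact interval of positive length. There are $(|I|/6+o(1))N^2$ weights $w\in\Lambda(I)$ with $N\le3k(w)\le2N$, and for large $N$ they satisfy $E_1(w)\le3N$. Apply Lemma \ref{lem:exhaust} with the two manifolds exchanged and $\ve=|I|/100$. Since $1/6-9/100>1/20$, we obtain $L$ and a compact interval $J\subset P$ such that, for large $N$, at least $|I|N^2/20$ of these weights satisfy
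\[
E_1(w)=\tilde E_n(\tilde w)\qquad\text{for some }n\le L\text{ and }\tilde w\in\Lambda(J).
\]
By Remark \ref{rmk:branch} and Theorem \ref{thm:coinc}, there is $n\le L$ for which $I\times J$ meets the critical set of $f_1,\tilde f_n$. At such a point $(x,\tilde x)$,
\[
2\kappa'(x)=n(n+1)\tilde\kappa'(\tilde x),\qquad2x\kappa'(x)=n(n+1)\tilde x\tilde\kappa'(\tilde x).
\]
As $\kappa'(x)\ne0$, this forces $n\ge1$ and $\tilde x=x$. Hence $\tilde\kappa'(x)/\kappa'(x)=2/(n(n+1))\in(0,1]$. Since $I$ was arbitrary, the set
\[
S=\{x\in P\,:\,\kappa'(x)\ne0,\ \ 0<\tilde\kappa'(x)/\kappa'(x)\le1\}
\]
is dense in $\{\kappa'\ne0\}$. By continuity, $|\tilde\kappa'|\le|\kappa'|$ on $\{\kappa'\ne0\}$.

Exchanging the two manifolds gives $|\kappa'|\le|\tilde\kappa'|$ on $\{\tilde\kappa'\ne0\}$, a set which contains $S$. Therefore $\kappa'=\tilde\kappa'$ on $S$, and by density on $\{\kappa'\ne0\}$. By symmetry the same holds on $\{\tilde\kappa'\ne0\}$. At the remaining points both functions vanish.
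\end{proof}

\begin{remark}\label{rmk:heat}
Theorem \ref{thm:main} cannot be obtained by computing more terms in \eqref{eq:heat}. Give an irrational ellipsoid in $\mathbb C^2$ its standard contact form and a compatible torus invariant metric. For $q$ coprime to $p$, the structure descends to the quotient $L(p,q)$ by $(z_1,z_2)\mapsto(e^{2\pi i/p}z_1,e^{2\pi iq/p}z_2)$. The heat coefficients are integrals of locally defined quantities \cite{BA89}, so each of them is $1/p$ times that of the ellipsoid. Thus $L(5,1)$ and $L(5,2)$, which are not homeomorphic, carry irregular structures with the same heat expansion to all orders.
\end{remark}

\begin{remark}\label{rmk:sunada}
Irregularity is necessary in Theorem \ref{thm:main}. Sunada's construction \cite{Sun85} gives a closed oriented hyperbolic surface $F$, a finite group of orientation preserving isometries, and two almost conjugate subgroups $A_1,A_2$ acting freely, such that $F/A_1$ and $F/A_2$ are not isometric. The unit tangent bundle of $F$, with its connection form $\alpha$ and the metric $g_F+\alpha\otimes\alpha$, is a quasi-regular K-contact Riemannian manifold on which the group acts. In each eigenspace of its sub-Laplacian, the $A_1$-invariant and the $A_2$-invariant subspaces have the same dimension. So the two quotients are isospectral. A diffeomorphism between them matching the forms and the metrics would descend to an isometry $F/A_1\to F/A_2$.
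\end{remark}

\end{document}
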